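\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Sharp divisibility over finite Witt rings]{Sharp divisibility for point counting in arbitrary boxes over finite Witt rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F_q$ be a finite field of characteristic $p$ and let $\Z_q$ be its ring of Witt vectors. A box is a set of representatives of $\F_q^n$ in $\Z_q^n$, not necessarily a product set. Cao and Wan proved an Ax-Katz theorem for polynomial congruences modulo powers of $p$ in a box, assuming that the polynomials representing the box have small degree. We prove a $p$-adic bound for every box, and show that it is attained for every $q$, every dimension, all moduli, and all bounds on the $p$-weight degrees of the box and of the congruences. We also determine exactly the boxes on all of whose Cartesian powers the $q$-divisibility theorem of Cao and Wan holds. For $q\neq p$ they form a strictly larger class than the one treated by Cao and Wan. A second criterion does the same for the Chevalley-Warning property.
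\end{abstract}

\maketitle

\section{Introduction}\label{sect1}

Throughout, $p$ is a prime, $q=p^h$, and $\F_q$ is the field with $q$ elements. We write $\N$ and $\N_0$ for the positive and the nonnegative integers, $[a,b]$ for an interval of integers, and $X=(x_1,\dots,x_n)$. The $p$-adic valuation is $\ord_p$, and we put $\ord_q=\ord_p/h$ and $\lceil t\rceil^*=\max\{0,\lceil t\rceil\}$. The $p$-weight degree of a monomial is the sum of the base $p$ digits of all its exponents. For a polynomial $f$, let $w_p(f)$ be the largest $p$-weight degree of its monomials, so that $w_p(f)\le\deg(f)$. Both are taken to be $0$ for $f=0$.

By the Chevalley-Warning theorem, $p$ divides the number of common zeros of polynomials over $\F_q$ once the number of variables exceeds the sum of the degrees. We need two classical refinements, due to Ax \cite{Ax} and Katz \cite{Katz}, and to Moreno and Moreno \cite{MM}.

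\begin{theorem}[Ax-Katz]\label{axkatz}
Let $V\subseteq\F_q^n$ be the set of common zeros of $f_1,\dots,f_s\in\F_q[X]$, and let $d_1,\dots,d_s\in\N$. If $\deg(f_k)\le d_k$ for all $k$, then
\[
\ord_q(|V|)\ge\left\lceil\frac{n-\sum_{k}d_k}{\max_k d_k}\right\rceil^*.
\]
\end{theorem}

\begin{theorem}[Moreno-Moreno]\label{moreno}
In the same notation, if $w_p(f_k)\le d_k$ for all $k$, then
\[
\ord_p(|V|)\ge\left\lceil\frac{h(n-\sum_{k}d_k)}{\max_k d_k}\right\rceil^*.
\]
\end{theorem}

Let $\Z_q$ be the ring of Witt vectors over $\F_q$ and $T_q\subset\Z_q$ the set of Teichm\"uller representatives. A \emph{box} is a subset $\B\subset\Z_q^n$ which reduces bijectively onto $\F_q^n$. A polynomial is \emph{reduced} if it has degree at most $q-1$ in every variable. By \cite[Lemma 4.1]{CW}, each box has a unique presentation
\begin{equation}\label{box}
\B=\{Y(X)\mid X\in T_q^n\},\qquad Y_j(X)=x_j+\sum_{i\ge1}p^ig_{ij}(X)\quad(j\in[1,n]),
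\end{equation}
in which the $g_{ij}$ are reduced polynomials with coefficients in $T_q$. Given $f_1,\dots,f_s\in\Z_q[X]$ and $m_1,\dots,m_s\in\N$, we study the size of
\begin{equation}\label{defV}
V:=\{Y\in\B\mid f_k(Y)\equiv0\pmod{p^{m_k}}\text{ for all }k\in[1,s]\}.
\end{equation}
For $d_1,\dots,d_s\in\N$, put
\[
A_0:=\sum_{k=1}^s\frac{p^{m_k}-1}{p-1}\,d_k,\qquad M_0:=\max_{k\in[1,s]}p^{m_k-1}d_k.
\]
Building on a method of Wilson \cite{Wilson}, Grynkiewicz \cite{Gry} extended Theorem \ref{axkatz} to this setting when $q=p$ and $\B$ is a product of one-dimensional boxes. Cao and Wan then proved the following.

\begin{theorem}[{\cite[Theorem 1.6]{CW}}]\label{caowan}
Suppose that $\deg(f_k)\le d_k$ and $m_k\le m$ for all $k$. If $\deg(g_{ij})\le p^{h\lfloor i/h\rfloor}$ for all $i\in[1,m-1]$ and $j\in[1,n]$, then
\begin{equation}\label{cwbound}
\ord_q(|V|)\ge\left\lceil\frac{n-A_0}{M_0}\right\rceil^*.
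\end{equation}
\end{theorem}

They also showed by examples that \eqref{cwbound} fails for some boxes. Li and Cao \cite{LC} extended Theorem \ref{caowan} to liftings of $(\Z_q/p^m\Z_q)^n$ under the same kind of degree hypothesis. Related estimates for Abelian codes over Galois rings, which concern Teichm\"uller points, are due to D.~J. Katz \cite{DKatz}.

Two questions remain. What is the true divisibility in a box which violates the hypothesis? And for which boxes does \eqref{cwbound} hold? We begin with the first.

A sequence of integers $1=e_0\le e_1\le\cdots$ is \emph{admissible} for $\B$ if $w_p(g_{ij})\le e_i$ for all $i$ and $j$. Every box has a least admissible sequence, which we call its \emph{complexity}. For $d\in\N$ and $i\in\N_0$, put
\[
\Delta_i(d):=\max_{t\in[0,i]}p^{i-t}(d-1+e_t),
\]
and define
\begin{equation}\label{defAM}
A:=\sum_{k=1}^s\sum_{i=0}^{m_k-1}\Delta_i(d_k),\qquad M:=\max_{k\in[1,s]}\Delta_{m_k-1}(d_k).
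\end{equation}

\begin{theorem}[Theorems \ref{general} and \ref{sharp}]\label{intro1}
Let $\B\subset\Z_q^n$ be any box and $(e_i)$ an admissible sequence for it. If $w_p(f_k)\le d_k$ for all $k$, then
\begin{equation}\label{mainbound}
\ord_p(|V|)\ge\left\lceil\frac{h(n-A)}{M}\right\rceil^*.
\end{equation}
For every choice of $q$, $n$, $s$, $(e_i)$, $(d_k)$ and $(m_k)$, equality holds for some box and some system.
\end{theorem}

For one congruence modulo $p^2$, for instance, $M=\max\{pd,\,d-1+e_1\}$ and $A=d+M$. The group-theoretic Ax-Katz theorem of Clark and Schauz \cite{CS} also applies to every box. It gives \eqref{mainbound} with $A_0$ and $M_0$ in place of $A$ and $M$, but with $d_k$ replaced by the functional degree of $f_k\circ Y$ modulo $p^{m_k}$, which can be $d_k-1+e_{m_k-1}$ or more.

For the second question the dimension must be allowed to grow, since \eqref{cwbound} says nothing when $n\le p+1$ and some $m_k\ge2$. We therefore consider all Cartesian powers $\B^N\subset\Z_q^{Nn}$. They are boxes represented by copies of the same $g_{ij}$, so the hypothesis of Theorem \ref{caowan} holds for $\B$ if and only if it holds for $\B^N$. By an \emph{$m$-system} on $\B^N$ we mean a system of congruences as in \eqref{defV}, in $Nn$ variables, with $\deg(f_k)\le d_k$ and $m_k\le m$ for all $k$. Let $g^{[i]}$ be the reduced polynomial congruent to $g(x_1^{p^i},\dots,x_n^{p^i})$ modulo $(x_1^q-x_1,\dots,x_n^q-x_n)$.

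\begin{theorem}[Theorem \ref{qconverse}]\label{intro2}
For a box $\B\subset\Z_q^n$ and $m\in\N$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\deg(g_{ij}^{[i]})\le p^i$ for all $i\in[1,m-1]$ and $j\in[1,n]$.
\item Every $m$-system on every $\B^N$ satisfies $\ord_q(|V|)\ge\lceil(Nn-A_0)/M_0\rceil^*$.
\item For every $m$-system on every $\B^N$ with $Nn>A_0$, the number $|V|$ is divisible by $q$.
\end{enumerate}
\end{theorem}

Since $\deg(g^{[i]})\le p^{i-h\lfloor i/h\rfloor}\deg(g)$, the implication (a)$\Rightarrow$(b) contains Theorem \ref{caowan}. For $q=p$ the two hypotheses coincide, so that of Cao and Wan is necessary. For $q\ne p$ and $m\ge2$, condition (a) is strictly weaker. It allows $g_{1j}=G(x_1^{q/p},\dots,x_n^{q/p})$ on $T_q^n$ with $\deg(G)\le p$, whereas Theorem \ref{caowan} requires $\deg(g_{1j})\le1$. If the rounding in (b) is dropped, the criterion becomes weaker still.

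\begin{theorem}[Corollary \ref{pconverse}]\label{intro3}
For a box $\B\subset\Z_q^n$ and $m\in\N$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $w_p(g_{ij})\le p^i$ for all $i\in[1,m-1]$ and $j\in[1,n]$.
\item Every $m$-system on every $\B^N$ satisfies $\ord_q(|V|)\ge(Nn-A_0)/M_0$.
\item For every $m$-system on every $\B^N$ with $Nn>A_0$, the number $|V|$ is divisible by $p$.
\end{enumerate}
\end{theorem}

Behind this lies a second form of sharpness: \eqref{mainbound} is attained on the powers of \emph{each individual box} (Theorem \ref{everybox}).

Our lower bounds follow the idea of Cao and Wan of passing to Witt coordinates. We combine it with Theorem \ref{moreno} and with an estimate for the terms of $f\circ Y$. Most of the work goes into sharpness and the converse statements. There we compute exact valuations in the group ring of $\Z_q/p^m\Z_q$, and we show that linear congruences on $\B^N$ can isolate any single monomial of the $g_{ij}$. The use of the augmentation ideal in such problems goes back to Olson \cite{Olson}. The device of varying the coefficients to prove that a bound is attained is known over finite fields; see \cite{DM,MSCK}.

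Section \ref{sect2} contains the preliminaries and the group ring computation. The Teichm\"uller box is treated in Section \ref{sect3} and the general box in Section \ref{sect4}. Section \ref{sect5} proves the converse theorems and closes with examples.

\section{Prerequisites}\label{sect2}

\subsection{Witt vectors and reduced polynomials}\label{witt}
Let $\tau:\F_q\to T_q$ be the Teichm\"uller lifting. We use three standard facts about $\Z_q=W(\F_q)$; see \cite[Chapter II]{Serre} and \cite[Lemma 2.3]{CW}.
\begin{enumerate}[(W1)]
\item A vector $(c_0,c_1,\dots)$ is divisible by $p^m$ if and only if $c_0=\dots=c_{m-1}=0$.
\item $(c_0,c_1,c_2,\dots)\,\tau(z)=(c_0z,c_1z^p,c_2z^{p^2},\dots)$.
\item The $i$-th coordinate of a finite sum of Witt vectors is an integer polynomial in the coordinates of the summands. It is weighted homogeneous of degree $p^i$ when the $t$-th coordinates have weight $p^t$.
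\end{enumerate}

The Vandermonde determinant of $T_q$ is a unit. Hence every map $T_q^n\to\Z_q$ is given by a unique reduced polynomial over $\Z_q$. Reduction modulo the $x_j^q-x_j$ increases neither $\deg$ nor $w_p$, and $w_p(fg)\le w_p(f)+w_p(g)$.

Monomials always have coefficient $1$. The \emph{level} of a term $c\mu$, with $c\in\Z_q$ and $\mu$ a monomial, is $\ord_p(c)$. The map $\mu\mapsto\mu^{[i]}$ permutes the reduced monomials, as it shifts the $h$ digits of each exponent cyclically. For all monomials $\mu,\mu'$ we have
\begin{equation}\label{twist}
\deg(\mu^{[i+t]})\le p^t\deg(\mu^{[i]}),\qquad \deg((\mu\mu')^{[i]})\le\deg(\mu^{[i]})+\deg(\mu'^{[i]}).
\end{equation}

\subsection{The group ring of a finite Witt ring}\label{groupring}
Fix $m\in\N$ and put $\varphi=p^{m-1}(p-1)$. Let $R$ be the group ring over $\Z_q$ of the additive group $\Z_q/p^m\Z_q$. For $c\in\Z_q$, let $\langle c\rangle$ be the corresponding basis element, and put $\eps_c=\langle c\rangle-1$. The $\eps_c$ span the augmentation ideal $I$, and $h$ of them generate it as an ideal. Since $I$ is nilpotent modulo $p$, an element of $R$ is a unit as soon as the sum of its coefficients is a unit. For $\xi\in R$, let $\ord_p(\xi)$ be the least valuation of a coefficient of $\xi$.

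For $i\in[0,m-1]$ and $a\in\N_0$, define
\[
\theta_{i,a}:=\sum_{c\in T_q\setminus\{0\}}c^{-p^{a+i}}\eps_{p^ic},\qquad U_a:=\theta_{0,a}.
\]
These depend only on $a$ modulo $h$. A change of variable gives
\begin{equation}\label{eigen}
z^{p^{a+i}}\theta_{i,a}=\sum_{c\in T_q\setminus\{0\}}c^{-p^{a+i}}\eps_{p^icz}\qquad(z\in T_q),
\end{equation}
both sides being zero for $z=0$.

Write $r\in\N_0$ as $r=h\rho+b$ with $b\in[0,h-1]$. For $a\in[0,h-1]$, put
\[
\kappa_a(r):=p^m-1+\rho\varphi+\varphi\,\mathbf 1_{a<b}+p^{m-1}(\mathbf 1_{a=0}-\mathbf 1_{a=b}),
\]
where $\mathbf 1$ denotes an indicator. A finite family of pairs $(i_\nu,a_\nu)\in[0,m-1]\times[0,h-1]$, repetitions allowed, has \emph{type $r$} if
\[
\sum_{\nu:\,a_\nu=a}p^{i_\nu}=\kappa_a(r)\qquad\text{for all }a\in[0,h-1].
\]

\begin{lemma}\label{valuation}
For a family of type $r$ we have $\ord_p\big(\prod_\nu\theta_{i_\nu,a_\nu}\big)=r$.
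\end{lemma}

\begin{proof}
Put $J_v=\sum_{l\ge0}p^lI^{v-l\varphi}$, where $I^v=R$ for $v\le0$. Then $J_vJ_{v'}\subseteq J_{v+v'}$, $p\in J_\varphi$ and $J_v=I^v+pJ_{v-\varphi}$. Note that $pI\subseteq J_{p^{m-1}+1}$. For every $i\ge0$ we have
\[
\eps_{p^ic}\equiv\eps_c^{p^i}\pmod{pI},\qquad U_a^{p^i}\equiv\sum_c c^{-p^{a+i}}\eps_c^{p^i}\pmod{pI^{p^i}}.
\]
Therefore
\begin{equation}\label{rel1}
\theta_{i,a}\equiv U_a^{p^i}\pmod{J_{p^i+1}}\qquad(i\in[0,m-1]).
\end{equation}
Next expand $(1+\eps_c)^{p^m}=1$. For $0<l<p^m$ the number $\frac1p\binom{p^m}{l}$ is an integer. It is divisible by $p$ if $l<p^{m-1}$, and it is $1$ modulo $p$ if $l=p^{m-1}$. Hence
\begin{equation}\label{rel2}
\eps_c^{p^m}\in-p\,\eps_c^{p^{m-1}}+pJ_{p^{m-1}+1}.
\end{equation}
Multiplying by $c^{-p^{a+m}}$ and summing over $c$, we get
\begin{equation}\label{rel3}
U_a^{p^m}\equiv-p\,U_{a+1}^{p^{m-1}}\pmod{J_{p^m+1}}.
\end{equation}

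Let $\Omega=\prod_{a=0}^{h-1}U_a^{p^m-1}$ and $v_0=\sum_a\kappa_a(r)=h(p^m-1)+r\varphi$. We claim that
\begin{equation}\label{leading}
\prod_\nu\theta_{i_\nu,a_\nu}\equiv\prod_{a=0}^{h-1}U_a^{\kappa_a(r)}\equiv(-p)^r\Omega\pmod{J_{v_0+1}}.
\end{equation}
The first congruence follows from \eqref{rel1}. Since $p^{m-1}+\varphi=p^m$, applying \eqref{rel3} for $a=0,\dots,b-1$ in turn replaces the factor $U_0^{p^{m-1}}\prod_{a<b}U_a^{\varphi}$ by $(-p)^bU_b^{p^{m-1}}$. This leaves $(-p)^b\prod_aU_a^{p^m-1+\rho\varphi}$. Replacing $\prod_aU_a^{p^m}$ by $(-p)^h\prod_aU_a^{p^{m-1}}$ a total of $\rho$ times gives \eqref{leading}.

If $v>h(p^m-1)$, each monomial of degree $v$ in the $h$ generators of $I$ is divisible by some $\eps_c^{p^m}$. By \eqref{rel2} we then have $I^v\subseteq pJ_{v-\varphi}$, and so $J_v=pJ_{v-\varphi}$. Using this $r+1$ times gives $J_{v_0+1}\subseteq p^{r+1}R$. (This step is a form of Weisman's congruence \cite{Weisman}.)

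It remains to show that $\Omega\notin pR$. Let $\bar R=R/pR$, and let $\bar I$ be the image of $I$. For $l\in[0,h-1]$, the $\F_q$-linear form $\langle c\rangle\mapsto c^{p^l}\bmod p$ on $\bar R$ kills all products $\eps_c\eps_{c'}$, hence $\bar I^2$. Its value at $U_a$, for $a\in[0,h-1]$, is $-1$ if $a=l$ and $0$ otherwise. So $U_0,\dots,U_{h-1}$ form a basis of $\bar I/\bar I^2$, and therefore generate the algebra $\bar R$. As $U_a^{p^m}=0$ in $\bar R$, the $p^{mh}$ monomials in the $U_a$ with all exponents below $p^m$ span $\bar R$. Since $\dim\bar R=p^{mh}$, none of them vanishes.
\end{proof}

We now attach to each pair a monomial $\mu_\nu$ in $X$. The type of a family of triples $(\mu_\nu,i_\nu,a_\nu)$ is the type of the underlying pairs, and its \emph{product} is
\[
\Pi(X):=\prod_\nu\mu_\nu(X)^{p^{a_\nu+i_\nu}}.
\]
The next lemma produces all our extremal congruences.

\begin{lemma}\label{extract}
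Let $(\mu_\nu,i_\nu,a_\nu)$ be a family of type $r$ with product $\Pi$. Let $S\subseteq T_q^n$ and $\omega,\Phi\in\Z_q[X]$, and suppose that $\sum_{X\in S}\omega(X)\Pi(X)$ is a unit. Then there are $c_\nu\in T_q$ and $c\in\Z_q$ such that $F=\Phi+\sum_\nu c_\nu p^{i_\nu}\mu_\nu-c$ satisfies
\[
\ord_p\Bigg(\sum_{X\in S,\ p^m\mid F(X)}\omega(X)\Bigg)\le r.
\]
\end{lemma}

\begin{proof}
The element $\xi=\sum_{X\in S}\omega(X)\Pi(X)\langle\Phi(X)\rangle$ is a unit of $R$. By Lemma \ref{valuation}, $\xi\prod_\nu\theta_{i_\nu,a_\nu}$ has valuation $r$. Apply \eqref{eigen} with $z=\mu_\nu(X)$ for every $\nu$ and multiply out. This writes $\xi\prod_\nu\theta_{i_\nu,a_\nu}$ as a $\Z_q$-linear combination of the elements
\[
\sum_{X\in S}\omega(X)\Big\langle\Phi(X)+\sum_\nu c_\nu p^{i_\nu}\mu_\nu(X)\Big\rangle,\qquad c_\nu\in T_q.
\]
In one of them the coefficient of some $\langle c\rangle$ must have valuation at most $r$.
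\end{proof}

\section{Divisibility theorem for the Teichm\"uller box}\label{sect3}

In this section $\B=T_q^n$. We run the argument of \cite[Theorem 3.1]{CW}, keeping track of each level separately and of both notions of degree.

\subsection{For a single polynomial}

\begin{lemma}\label{coordinates}
Let $F\in\Z_q[X]$, and let $D_0,\dots,D_{m-1}\in\N$ satisfy $D_{i+1}\ge pD_i$. There are $P_0,\dots,P_{m-1}\in\F_q[X]$ whose common zeros are the $x\in\F_q^n$ with $F(\tau(x))\equiv0\pmod{p^m}$, and which have the following properties.
\begin{enumerate}[\rm(i)]
\item If $w_p(\mu)\le D_i$ for each term $c\mu$ of $F$ of level $i<m$, then $w_p(P_i)\le D_i$ for all $i$.
\item If $\deg(\mu^{[i]})\le D_i$ for each term $c\mu$ of $F$ of level $i<m$, then $\deg(P_i)\le D_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c\mu$ be a term of $F$, with $c=(c_0,c_1,\dots)$. By (W2), the $t$-th coordinate of $c\mu(\tau(x))$ is $c_t\mu^{[t]}(x)$, and by (W1) it vanishes if $t$ is below the level of the term. For $t<m$ it therefore has $p$-weight degree at most $D_t$ in case (i). By \eqref{twist} it has degree at most $D_t$ in case (ii).

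Let $P_i$ be the $i$-th coordinate of the sum of all the terms, as given by (W3). It is an integer combination of products of coordinates whose indices $t_l$ satisfy $\sum_lp^{t_l}=p^i$. For such a product, $\sum_lD_{t_l}\le\sum_lp^{t_l-i}D_i=D_i$. The claim about the zeros is (W1).
\end{proof}

\subsection{For a polynomial system}
Apply Theorems \ref{moreno} and \ref{axkatz} to the polynomials which Lemma \ref{coordinates} attaches to the members of a system. The result is as follows.

\begin{theorem}[Strong Version]\label{teich}
Let $F_1,\dots,F_s\in\Z_q[X]$, and let $V$ be the set of $X\in T_q^n$ with $F_k(X)\equiv0\pmod{p^{m_k}}$ for all $k$. For $k\in[1,s]$ and $i\in[0,m_k-1]$, let $D_{k,i}\in\N$ satisfy $D_{k,i+1}\ge pD_{k,i}$, and put
\[
\delta:=\frac{n-\sum_{k,i}D_{k,i}}{\max_{k,i}D_{k,i}}.
\]
\begin{enumerate}[\rm(i)]
\item If $w_p(\mu)\le D_{k,i}$ for each term $c\mu$ of each $F_k$ of level $i<m_k$, then $\ord_p(|V|)\ge\lceil h\delta\rceil^*$.
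\item If $\deg(\mu^{[i]})\le D_{k,i}$ for each such term, then $\ord_q(|V|)\ge\lceil\delta\rceil^*$.
\end{enumerate}
\end{theorem}

With $D_{k,i}=p^id_k$, part (ii) contains the two strong versions \cite[Theorems 3.4 and 4.6]{CW}. For the second of them one takes $F_k=f_k\circ Y$.

\section{Divisibility theorem for a general box}\label{sect4}

Let $\B$ be presented by \eqref{box}. The solutions of $f\equiv0$ in $\B$ correspond to those of $f\circ Y\equiv0$ in $T_q^n$, so we have to control the terms of $f\circ Y$. Directly from the definition,
\begin{equation}\label{growth}
\Delta_0(d)=d,\qquad\Delta_{i+1}(d)\ge p\Delta_i(d),\qquad\Delta_i(d+1)\ge\Delta_i(d)+1.
\end{equation}

\subsection{For a single polynomial}\label{single}

\begin{lemma}\label{compose}
Let $f\in\Z_q[X]$ and $d,m\in\N$.
\begin{enumerate}[\rm(i)]
\item If $(e_i)$ is admissible for $\B$ and $w_p(f)\le d$, then each term $c\mu$ of $f\circ Y$ of level $i$ has $w_p(\mu)\le\Delta_i(d)$.
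\item If $\deg(g_{ij}^{[i]})\le p^i$ for all $i\in[1,m-1]$ and $j\in[1,n]$, and $\deg(f)\le d$, then each term $c\mu$ of $f\circ Y$ of level $i<m$ has $\deg(\mu^{[i]})\le p^id$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\mathcal P_d$ be the set of polynomials all of whose terms satisfy the asserted bound. By \eqref{growth} these sets are $\Z_q$-modules which increase with $d$. The constants and the $Y_j$ lie in $\mathcal P_1$. We have
\[
\Delta_i(d)+\Delta_{i'}(d')\le\Delta_{i+i'}(d+d').
\]
This is clear from \eqref{growth} if $i=0$ or $i'=0$. Otherwise the left side is at most $2\Delta_{i+i'-1}(d+d')$, and \eqref{growth} applies again. Hence $\mathcal P_d\mathcal P_{d'}\subseteq\mathcal P_{d+d'}$.

Moreover $P\in\mathcal P_1$ implies $P^p\in\mathcal P_1$. Indeed, $P^p$ is the sum of the $p$-th powers of the terms of $P$, plus $p$ times an integer combination of products of $p$ terms. Raising a term to the $p$-th power keeps its $p$-weight degree and does not lower its level. A product of $p$ terms whose largest level is $i$ has $p$-weight degree at most $p\Delta_i(1)\le\Delta_{i+1}(1)$, and $p$ times this product has level at least $i+1$.

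Every monomial of $f$ is a product of at most $d$ factors $x_j^{p^a}$. It follows that $f\circ Y\in\mathcal P_d$.

(ii) Let $\mathcal Q_d$ be the set of polynomials whose terms of level below $m$ satisfy the asserted bound. By \eqref{twist}, it is a $\Z_q$-module and $\mathcal Q_d\mathcal Q_{d'}\subseteq\mathcal Q_{d+d'}$. The hypothesis gives $Y_j\in\mathcal Q_1$, and so $f\circ Y\in\mathcal Q_d$.
\end{proof}

We turn to sharpness for one congruence. Fix $d,m\in\N$ and integers $1=e_0\le e_1\le\cdots$, so that $A=\sum_{i<m}\Delta_i(d)$ and $M=\Delta_{m-1}(d)$. Let $\ell(i)$ be the least $t\in[0,i]$ with $\Delta_i(d)=p^{i-t}(d-1+e_t)$. If $t=\ell(i)\ge1$, then $d-1+e_t>p^td\ge2d$, that is,
\begin{equation}\label{room}
e_t\ge d+2.
\end{equation}

For $\rho\in\N_0$ and $n\le A+\rho M$ we define a family of triples $\cF_\rho$. Consider the list $0,1,\dots,m-1$, followed by $\rho$ more copies of $m-1$. For each entry $i$ take $p^{i-\ell(i)}$ \emph{blocks} of level $\ell(i)$, where a block of level $t$ can hold up to $d-1+e_t$ variables. The total capacity is $A+\rho M$, so we can distribute $x_1,\dots,x_n$ among the blocks. All blocks are full if $n=A+\rho M$. For a block $\beta$, let $t_\beta$ be its level and $\mu_\beta$ the product of its variables. The family $\cF_\rho$ consists of $p-1$ copies of $(\mu_\beta,t_\beta,a)$ for each block $\beta$ and each $a\in[0,h-1]$.

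Since $(p-1)\sum_\beta p^{t_\beta}=p^m-1+\rho\varphi$, the family $\cF_\rho$ has type $h\rho$. Its product agrees on $T_q^n$ with $(x_1\cdots x_n)^{q-1}$, whose sum over $T_q^n$ is the unit $(q-1)^n$.

\begin{proposition}\label{sharpone}
Let $n\in\N$, and let $V$ denote the set of solutions of $f\equiv0\pmod{p^m}$ in a box $\B\subset\Z_q^n$.
\begin{enumerate}[\rm(i)]
\item There are $\B$ and $f$ with $w_p(g_{ij})\le e_i$, $w_p(f)\le d$ and $\ord_p(|V|)\le\lceil h(n-A)/M\rceil^*$.
\item There are $\B$ and $f$ with $\deg(g_{ij})\le e_i$, $\deg(f)\le d$ and $\ord_q(|V|)\le\lceil(n-A)/M\rceil^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: from a family to a box.} Suppose we have a family of type $r$ whose product agrees with $(x_1\cdots x_n)^{q-1}$ on $T_q^n$. Suppose also that some variables are \emph{marked}, and that each marked $x_j$ carries a monomial $\eta_j$ in the unmarked variables with $w_p(\eta_j)\le d-1$. Finally suppose that each triple is assigned to one of two kinds:
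\begin{enumerate}[(I)]
\item $\mu_\nu$ involves only unmarked variables and $w_p(\mu_\nu)\le d$;
\item $i_\nu\ge1$ and $\mu_\nu=\eta_{j(\nu)}\mu_\nu'$, where $x_{j(\nu)}$ is marked and $w_p(\mu_\nu')\le e_{i_\nu}$.
\end{enumerate}
Apply Lemma \ref{extract} with $S=T_q^n$, $\omega=1$ and $\Phi=\sum_j\eta_jx_j$, summed over the marked variables. With the resulting $F$, $c_\nu$ and $c$, put
\[
Y_j=x_j+\sum_{\substack{\nu\text{ of kind II}\\ j(\nu)=j}}c_\nu p^{i_\nu}\mu_\nu',\qquad f=\Phi+\sum_{\nu\text{ of kind I}}c_\nu p^{i_\nu}\mu_\nu-c.
\]
Then $\B=Y(T_q^n)$ is a box. Each monomial of $g_{ij}$ is the reduction of some $\mu'_\nu$ with $i_\nu\le i$, so $w_p(g_{ij})\le e_i$. Also $w_p(f)\le d$. Since $Y_j=x_j$ for unmarked $x_j$, we have $f\circ Y=F$, and hence $\ord_p(|V|)\le r$. This step is equally valid with $\deg$ in place of $w_p$ throughout.

\emph{Step 2: types divisible by $h$.} Let $n\le A+\rho M$ and take $\cF_\rho$. The triples of a block with at most $d$ variables are of kind I. A block with more than $d$ variables has positive level. In it we mark one variable $x_j$ and let $\eta_j$ be the product of $d-1$ of the others, which makes its triples of kind II. All the bounds hold for the ordinary degree, and Step 1 gives $\ord_p(|V|)\le h\rho$. This proves (ii). It also proves (i) when $h$ divides $r:=\lceil h(n-A)/M\rceil^*$.

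\emph{Step 3: the other types.} Let $r=h\rho+b$ with $b\in[1,h-1]$. Then $n'=n-A-\rho M$ satisfies $0<hn'\le bM$. Form $\cF_\rho$ on $n-n'$ of the variables, marked as in Step 2, and call the remaining variables $z_1,\dots,z_{n'}$. Put $t=\ell(m-1)$ and $P=p^{m-1-t}$, so that $M=P(d-1+e_t)$. Let $\beta_1,\dots,\beta_P$ be the blocks belonging to one entry $m-1$ of the list.

Call the $hn'$ monomials $z_k^{p^a}$, with $a\in[0,h-1]$, \emph{letters}. We shall choose monomials $\zeta_{l,a}$ in the $z_k$, for $l\in[1,P]$ and $a\in[0,b-1]$, such that $\prod_{l,a}\zeta_{l,a}^{p^a}$ agrees on $T_q^n$ with the product of all the letters. For each $l$ we then change the family in two ways:
\begin{itemize}
\item replace one copy of $(\mu_{\beta_l},t,b)$ by $(\mu_{\beta_l}^{p^b},t,0)$;
\item add $p-1$ copies of $(\zeta_{l,a},t,a)$ for each $a\in[0,b-1]$.
\end{itemize}
Since $Pp^t=p^{m-1}$, the new family has type $r$. The replacements do not affect the product, and the additions multiply it on $T_q^n$ by $(z_1\cdots z_{n'})^{q-1}$. So it suffices to choose the $\zeta_{l,a}$ in such a way that the new triples are of kind I or II. Observe that, for any $a$, a product of at most $D$ letters agrees on $T_q^n$ with the $p^a$-th power of a monomial of $p$-weight degree at most $D$.

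If $t=0$, there are at most $bPd$ letters. Divide them into $bP$ groups of size at most $d$, one for each $\zeta_{l,a}^{p^a}$. All the new triples are then of kind I.

Let $t\ge1$. A \emph{run} is a set of $b$ letters $z_k^{p^a},z_k^{p^{a+1}},\dots,z_k^{p^{a+b-1}}$. Select
\[
K=\min\{P(d-1),\ n'\lfloor h/b\rfloor\}
\]
disjoint runs. Distribute their first letters among $P$ monomials $\eta'_1,\dots,\eta'_P$, at most $d-1$ to each. Then $\prod_l\prod_{a<b}(\eta'_l)^{p^a}$ is the product of the letters in the selected runs.

At most $bPe_t$ letters are left. If $K=P(d-1)$, this follows from $hn'\le bM$. Otherwise $b\lfloor h/b\rfloor\ge h/2$ shows that at most $hn'/2\le bM/2$ letters are left, and $M\le2Pe_t$ by \eqref{room}. Dividing them into $bP$ groups of size at most $e_t$, we obtain $\zeta_{l,a}=\eta'_l\mu'_{l,a}$ with $w_p(\mu'_{l,a})\le e_t$.

The block $\beta_l$ is full, so it has one marked variable $x_j$. By \eqref{room} it has $e_t\ge3$ variables outside $\eta_j$. Mark two more of these, and let them carry $\eta_j^{p^b}$ and $\eta'_l$. All the new triples are now of kind II, the old ones keep their kind, and Step 1 finishes the proof.
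\end{proof}

\subsection{For a polynomial system}
From now on $V$, $A$ and $M$ are as in \eqref{defV} and \eqref{defAM}.

\begin{theorem}\label{general}
Let $\B\subset\Z_q^n$ be a box.
\begin{enumerate}[\rm(i)]
\item If $(e_i)$ is admissible for $\B$ and $w_p(f_k)\le d_k$ for all $k$, then
\[
\ord_p(|V|)\ge\lceil h(n-A)/M\rceil^*.
\]
\item If $\deg(g_{ij}^{[i]})\le p^i$ for all $i\in[1,m-1]$ and $j\in[1,n]$, then every $m$-system on $\B$ satisfies
\[
\ord_q(|V|)\ge\lceil(n-A_0)/M_0\rceil^*.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{compose}, Theorem \ref{teich} applies to $F_k=f_k\circ Y$, with $D_{k,i}=\Delta_i(d_k)$ in (i) and $D_{k,i}=p^id_k$ in (ii).
\end{proof}

\begin{theorem}\label{sharp}
Let $q$, $n$, $d_1,\dots,d_s$, $m_1,\dots,m_s$ and $1=e_0\le e_1\le\cdots$ be arbitrary.
\begin{enumerate}[\rm(i)]
\item There are a box with $w_p(g_{ij})\le e_i$ and a system with $w_p(f_k)\le d_k$ such that $\ord_p(|V|)=\lceil h(n-A)/M\rceil^*$.
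\item There are a box with $\deg(g_{ij})\le e_i$ and a system with $\deg(f_k)\le d_k$ such that $\ord_q(|V|)\le\lceil(n-A)/M\rceil^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $A^{(k)}=\sum_{i<m_k}\Delta_i(d_k)$, and number the congruences so that $M=\Delta_{m_1-1}(d_1)$. Split the variables into disjoint sets of sizes $n_1,\dots,n_s$. If $n\le A$, take $n_k\le A^{(k)}$ for all $k$. If $n>A$, take $n_k=A^{(k)}$ for $k\ge2$, so that $n_1-A^{(1)}=n-A$. Apply Proposition \ref{sharpone} to each set, taking $f_k=0$ when $n_k=0$, and form the product of the boxes. Then $|V|$ is the product of the $s$ counts, and those with $k\ge2$ are prime to $p$. This gives both upper bounds. Equality in (i) follows from Theorem \ref{general}.
\end{proof}

\begin{remark}\label{gap}
Suppose that one prescribes the ordinary degrees of the $g_{ij}$ and $f_k$ instead of their $p$-weight degrees. By the two theorems, the least value of $\ord_p(|V|)$ then lies between $\lceil h(n-A)/M\rceil^*$ and $h\lceil(n-A)/M\rceil^*$. These numbers differ by less than $h$, and they agree if $q=p$ or if $M$ divides $n-A$. When they differ, we do not determine the least value in general. It is the upper one if $e_i\le p^{h\lfloor i/h\rfloor}$ for all $i$, by Theorem \ref{caowan}, and it is the lower one in Example \ref{exam1}.
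\end{remark}

\section{Converse theorems for a general box}\label{sect5}

In this section $\B\subset\Z_q^n$ is a fixed box and $(e_i)$ is its complexity.

\subsection{Linear sections of the powers of a box}
Call a map $T_q^{n'}\to T_q^{n''}$ \emph{linear} if it is $\F_q$-linear after reduction modulo $p$. Let $\cL_{n'}$ be the $\Z_q$-module of functions on $T_q^{n'}$ spanned by the $Y_j\circ\Lambda$, where $j\in[1,n]$ and $\Lambda:T_q^{n'}\to T_q^n$ is linear. Composition with a linear map $T_q^{n'}\to T_q^{n''}$ sends $\cL_{n''}$ into $\cL_{n'}$. In particular, variables may be renamed or added.

\begin{lemma}\label{simulate}
\begin{enumerate}[\rm(i)]
\item If a reduced polynomial lies in $\cL_{n'}$, so does each of its terms. In particular $\cL_{n'}$ contains the coordinate functions, and $p^i\mu\in\cL_n$ for every monomial $\mu$ of every $g_{ij}$.
\item Let $i\in\N_0$ and $e=e_i$. Then $p^iz_1^{p^{a_1}}\cdots z_e^{p^{a_e}}\in\cL_e$ for some $a_1,\dots,a_e\in[0,h-1]$.
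\item For $k\in[1,s]$, let $F_k$ be a polynomial over $\Z_q$ of degree at most $d_k$ in elements of $\cL_{n'}$. Then there are $N\in\N$ and a system on $\B^N$ with as many solutions as the congruences $F_k\equiv0\pmod{p^{m_k}}$ have in common in $T_q^{n'}$. It consists of $s$ congruences $f_k\equiv0\pmod{p^{m_k}}$ with $\deg(f_k)\le d_k$, together with $Nn-n'$ linear congruences modulo $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\sum_uc_uZ^u\in\cL_{n'}$ be reduced. For $\gamma\in T_q^{n'}$, the substitution $z_l\mapsto\gamma_lz_l$ is linear, so $\sum_u\gamma^uc_uZ^u\in\cL_{n'}$. The matrix $(\gamma^u)$ is invertible over $\Z_q$, and the first claim follows. In $Y_j$, the coefficient of $x_j$ is a unit, and the coefficient of a monomial of $g_{ij}$ has valuation at most $i$. This gives the other claims.

(ii) By (i) and the minimality of $e_i$, there is a reduced monomial $X^u$ with $w_p(X^u)=e$ and $p^iX^u\in\cL_n$. Using base $p$ expansions, write $u_j=\sum_{l\in E_j}p^{a_l}$. Here $[1,e]$ is the disjoint union of the $E_j$, and each power of $p$ occurs at most $p-1$ times in each sum. Let $\Lambda$ be the linear map given modulo $p$ by $x_j=\sum_{l\in E_j}z_l$. The reduced polynomial of $X^u\circ\Lambda$ is congruent modulo $p$ to
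\[
\prod_j\Big(\sum_{l\in E_j}z_l\Big)^{u_j}.
\]
The coefficient of $\prod_lz_l^{p^{a_l}}$ here is congruent modulo $p$ to the product of the factorials of the digits of the $u_j$. It is therefore a unit. Now apply (i) to $p^iX^u\circ\Lambda$.

(iii) Let $\Lambda_1,\dots,\Lambda_N$ include all the linear maps needed to express the $F_k$. After adding further maps we may assume that $\Lambda=(\Lambda_1,\dots,\Lambda_N)$ is injective. Then $Z\mapsto(Y(\Lambda_1Z),\dots,Y(\Lambda_NZ))$ maps $T_q^{n'}$ bijectively onto the set of points of $\B^N$ whose reduction lies in a certain subspace of dimension $n'$. This set is cut out by $Nn-n'$ linear congruences modulo $p$. Under the bijection, $F_k$ becomes a polynomial of degree at most $d_k$ in the coordinates of $\B^N$.
\end{proof}

\subsection{For $p$-divisibility}
Adding a linear congruence modulo $p$ to a system increases $A$ and $A_0$ by $1$ and leaves $M$ and $M_0$ unchanged. So the next theorem says that \eqref{mainbound} is attained on the powers of every box, at every nonnegative integer value of $(n-A)/M$.

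\begin{theorem}\label{everybox}
Let $d_1,\dots,d_s,m_1,\dots,m_s\in\N$ and $\rho\in\N_0$, and define $A$ and $M$ by \eqref{defAM}. On some power $\B^N$ there is a system with $\ord_q(|V|)=\rho$ which consists of congruences $f_k\equiv0\pmod{p^{m_k}}$ with $\deg(f_k)\le d_k$, for $k\in[1,s]$, and of $Nn-A-\rho M$ linear congruences modulo $p$.
\end{theorem}

\begin{proof}
We keep the notation and numbering of the proof of Theorem \ref{sharp}. For $(d_1,m_1)$, form the family $\cF_\rho$ of Subsection \ref{single} on $A^{(1)}+\rho M$ variables. For each $(d_k,m_k)$ with $k\ge2$, form $\cF_0$ on $A^{(k)}$ further variables. There are $n'=A+\rho M$ variables in all, and every block is full. Lemma \ref{extract}, with $\omega=1$ and $\Phi=0$, gives polynomials $F_k$ in disjoint sets of variables. Each is a constant plus a $\Z_q$-linear combination of the $p^{t_\beta}\mu_\beta$. The number of common solutions of the congruences $F_k\equiv0\pmod{p^{m_k}}$ in $T_q^{n'}$ has $p$-adic valuation at most $h\rho$.

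In each block of level $t$, replace $e_t$ of the variables by the powers of them prescribed by Lemma \ref{simulate}(ii). The blocks are disjoint, so this permutes $T_q^{n'}$ and preserves the number of solutions. Each $p^{t_\beta}\mu_\beta$ has now become a product of $d_k$ elements of $\cL_{n'}$. Lemma \ref{simulate}(iii) gives a system of the required shape with $\ord_q(|V|)\le\rho$, and Theorem \ref{general}(i) gives the reverse inequality.
\end{proof}

\begin{corollary}\label{pconverse}
Conditions {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem \ref{intro3} are equivalent.
\end{corollary}

\begin{proof}
Under (a) we have $d-1+e_t\le p^td$ for $t<m$, so $\Delta_i(d)=p^id$ for $i<m$. Then (b) follows from Theorem \ref{general}(i) for $\B^N$. Clearly (b) implies (c).

If (a) fails, then $e_i>p^i$ for some $i<m$. For $s=1$, $d_1=1$ and $m_1=m$ this gives $A>\frac{p^m-1}{p-1}$. Theorem \ref{everybox} with $\rho=0$ yields an $m$-system on some $\B^N$ with $p\nmid|V|$ and $A_0=\frac{p^m-1}{p-1}+Nn-A<Nn$. So (c) fails.
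\end{proof}

\subsection{For $q$-divisibility}
A box can satisfy the criterion of Theorem \ref{intro3} and violate that of Theorem \ref{intro2}. In that case we must find counts which are divisible by $p$ but not by $q$. One extra congruence of large degree does this.

\begin{lemma}\label{amplify}
Let $S\subseteq T_q^{n'}$ and $\rho\in\N_0$. Suppose that $\sum_{X\in S}\mu(X)$ is a unit for some monomial $\mu$ of degree at most $(q-1)\rho$. Then there are $L\in\N$ and $H\in\Z_q[X,z_1,\dots,z_L]$ with $\deg(H)\le L+\rho$ such that the number of solutions of $H\equiv0\pmod p$ in $S\times T_q^L$ is not divisible by $q$.
\end{lemma}

\begin{proof}
We use Subsection \ref{groupring} with $m=1$, and write $\kappa_a=\kappa_a(h-1)$. Thus $\kappa_0=p-1$ if $h=1$, and
\[
(\kappa_0,\dots,\kappa_{h-1})=(2p-1,\,2p-2,\,\dots,\,2p-2,\,p-2)\qquad\text{if }h\ge2.
\]
In both cases $\sum_a\kappa_ap^a=q-1$, and $\kappa_a\ge p$ for $a\le h-2$. Define $\lambda_h=0$ and $\lambda_a=p\lambda_{a+1}+\rho\kappa_a$, so that $\lambda_0=(q-1)\rho$. Take $L=\lambda_1+1$. Put $Z_0=\mu$ and $Z_a=z_1\cdots z_{\lambda_a}$ for $a\in[1,h]$; in particular $Z_h=1$. For $a\in[0,h-1]$,
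\[
Q_a:=(z_1\cdots z_L)^{\kappa_a}\,Z_a/Z_{a+1}^p
\]
is a monomial of degree at most $\kappa_aL+\lambda_a-p\lambda_{a+1}=\kappa_a(L+\rho)$. Write it as a product of $\kappa_a$ monomials $\mu_\nu$ of degree at most $L+\rho$, and attach the pair $(0,a)$ to each. Together these triples form a family of type $h-1$ with product
\[
\prod_aQ_a^{p^a}=\mu\cdot(z_1\cdots z_L)^{q-1}.
\]
Its sum over $S\times T_q^L$ is a unit. Lemma \ref{extract}, with $\omega=1$ and $\Phi=0$, gives a polynomial $H$ for which the count has $p$-adic valuation at most $h-1$.
\end{proof}

\begin{theorem}\label{qconverse}
Conditions {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem \ref{intro2} are equivalent.
\end{theorem}

\begin{proof}
Theorem \ref{general}(ii) for $\B^N$ shows that (a) implies (b), and clearly (b) implies (c). Suppose that (a) fails. Then some $g_{ij}$ with $i\in[1,m-1]$ has a monomial $\mu$ with $\deg(\mu^{[i]})>p^i$. Put $\sigma=\frac{p^m-1}{p-1}$.

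Form a family from the triple $(\mu,i,0)$ and from triples $(z,0,a)$, each with its own new variable $z$. Take $p^m-1-p^i$ of the latter for $a=0$, and $p^m-1$ for each $a\in[1,h-1]$. This family has type $0$. Let $n_0$ be the total number of variables, including $x_1,\dots,x_n$. On $T_q^{n_0}$ the product of the family agrees with the reduced monomial $\Pi'=\mu^{[i]}\prod z^{p^a}$, and
\[
\deg(\Pi')=\deg(\mu^{[i]})-p^i+(p^m-1)\frac{q-1}{p-1}>(q-1)\sigma.
\]
Let $\omega$ be the monomial for which every variable has exponent $q-1$ in $\omega\Pi'$. Then
\begin{equation}\label{deficit}
\rho:=\deg(\omega)<(q-1)(n_0-\sigma).
\end{equation}
By Lemma \ref{extract} with $\Phi=0$, there is a polynomial $F$ such that the sum of $\omega$ over the solution set $S_0\subseteq T_q^{n_0}$ of $F\equiv0\pmod{p^m}$ is a unit. By Lemma \ref{simulate}(i), $F$ is a constant plus an element of $\cL_{n_0}$.

Take $q-1$ copies of this congruence in disjoint sets of variables. Their solution set is $S=S_0^{q-1}$. The product of the $q-1$ copies of $\omega$ has degree $(q-1)\rho$, and its sum over $S$ is a unit. Let $L$ and $H$ be given by Lemma \ref{amplify}. We now have a system in $n'=(q-1)n_0+L$ Teichm\"uller variables whose number of solutions is not divisible by $q$. In terms of elements of $\cL_{n'}$, it has $q-1$ congruences of degree at most $1$ modulo $p^m$, and one of degree at most $L+\rho$ modulo $p$.

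Lemma \ref{simulate}(iii) turns it into an $m$-system on some $\B^N$ with $q\nmid|V|$. By \eqref{deficit},
\[
A_0=(q-1)\sigma+(L+\rho)+(Nn-n')<Nn.
\]
So (c) fails.
\end{proof}

In particular, Theorem \ref{caowan} cannot be improved merely by raising the numerical bound on $\deg(g_{ij})$, for any value of $i$.

\begin{corollary}\label{exponent}
Let $i\in\N$ and $e=p^{h\lfloor i/h\rfloor}+1$. There is a box with $\deg(g_{ij})\le e$ for all $j$, and $g_{tj}=0$ for all $t\ne i$, on which \eqref{cwbound} fails for some $(i+1)$-system.
\end{corollary}

\begin{proof}
Let $\B\subset\Z_q^e$ have $g_{i1}=x_1\cdots x_e$ and all other representing polynomials zero. Then $\deg(g_{i1}^{[i]})=ep^{i-h\lfloor i/h\rfloor}>p^i$. By Theorem \ref{qconverse}, some power of $\B$ has the required property.
\end{proof}

We end with two examples, both for a linear congruence with $q=9$, $n=5$ and modulus $3^2$. Here $A_0=4$ and $M_0=3$, so \eqref{cwbound} would say that $9$ divides $|V|$.

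\begin{example}\label{exam1}
Put $C=(x_1+x_2)(x_2+x_3)(x_1+x_3)$. Let $\B$ be given by $Y_4=x_4+3(x_5^2-C)$ and $Y_j=x_j$ for $j\ne4$, and let $f=x_1+x_2+x_3-x_4$. All the $g_{ij}$ have degree at most $3$, so Theorem \ref{intro1} gives $\ord_3(|V|)\ge1$.

For $x\in\F_9^5$, the first two Witt coordinates of $\tau(x_1)+\tau(x_2)+\tau(x_3)$ are $(x_1+x_2+x_3,-C)$. Those of $Y_4(\tau(x))$ are $(x_4,x_5^6-C^3)$. Hence $|V|$ is the number of $(x_1,x_2,x_3,x_5)\in\F_9^4$ with $C^3-C=x_5^6$. The three factors of $C$ are independent linear forms, so $C$ takes the value $0$ exactly $9^3-8^3=217$ times and each other value $64$ times. If $C\in\F_3$, there is one $x_5$. For the other six values, $(C^3-C)^2=-1$, so $C^3-C$ is a nonzero square and there are two. Thus
\[
|V|=217+2\cdot64+6\cdot2\cdot64=1113=3\cdot7\cdot53.
\]
So \eqref{mainbound} is attained, and \eqref{cwbound} fails although $\deg(g_{ij})\le p^i$ for all $i$ and $j$.
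\end{example}

\begin{example}\label{exam2}
Let $Y_j=x_j+3x_j^6$ for $j\in[1,5]$. Theorem \ref{caowan} does not apply, since $\deg(g_{1j})=6$. However $g_{1j}^{[1]}=x_j^2$, so by Theorem \ref{intro2} the bound \eqref{cwbound} holds for every system on this box. For $f=x_1+\dots+x_5$ this explains why the value $|V|=864$, found by computer in \cite[Example 4.10]{CW}, is divisible by $9$.
\end{example}

\end{document}
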